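\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\newtheorem*{kor*}{Corollary}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\cG}{\mathcal G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\dn}{d^\nabla}
\newcommand{\id}{\operatorname{id}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title[The vanishing theorem for curved BGG sequences]{A short proof of the vanishing theorem for curved BGG sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of \v Cap and Sou\v cek gives an algebraic criterion for components of the square of a curved BGG operator to vanish. We prove it in a few lines from Kostant's Hodge decomposition and the formula for the covariant exterior derivative on the Cartan bundle. No jet modules or Casimir operators are needed, and the argument extends to geometries with torsion.

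Their subcomplexes for quaternionic, Lagrangean contact, CR and quaternionic contact structures follow from one eigenvalue criterion. We also give a short proof that the two outer quaternionic complexes are elliptic, for every irreducible representation.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
Given a parabolic geometry and a representation of the underlying semisimple group, the constructions of \cite{CSS} and \cite{CD} produce a sequence of invariant differential operators, the curved BGG sequence. It is a complex if the geometry is locally flat. Curvature usually destroys this property, but parts of the sequence may remain complexes. The main theorem of \cite{CS}, Theorem 3.1 there, explains why. On a torsion free geometry, a component of the composition of two consecutive operators vanishes unless its target occurs in a certain tensor product, built from its source and from the module which carries the harmonic curvature.

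The original proof relies on semi--holonomic jet modules. It identifies the operators with those of \cite{CSS} to see that they are strongly invariant. It quotes \cite[Theorem 2.5]{CSS} to confine the values of the splitting operators to certain submodules. Finally, following \cite{CD}, it writes the composition as a strongly invariant operator applied to a curvature term. The construction of the splitting operators and the result on submodules were later simplified using the curved Casimir operator, see \cite{Casimir,Rel}. We know of no other proof of the vanishing theorem itself.

The proof given here needs none of these tools. Viewed on the Cartan bundle, the covariant exterior derivative of a torsion free geometry is the sum of two terms. One is an equivariant linear map, and the other differentiates and wedges with elements of the nilradical $\p_+$. Hence it preserves the class of functions whose values lie in images of the modules $\otimes^i\p_+\otimes\bA$, for any fixed module $\bA$ of the Levi factor. This class is in general larger than the one given by a generated submodule, which makes its invariance obvious, and it is still small enough for the theorem. One lemma, applied three times, completes the proof, see \ref{3.1}.

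The finite geometric series in that lemma is a variant of the Neumann series of Calderbank and Diemer \cite{CD}. The use of the Bianchi identity to control the full curvature by its harmonic part is taken from \cite{CD} and \cite{Cap}, and the tensor products to be considered are those of \cite{CS}. What we add is the observation that the covariant exterior derivative itself respects the resulting classes of functions.

The remaining parts are not needed for the main theorem. They show that its consequences also admit short proofs. We first allow torsion, by an induction similar to the one in \cite[Section 3]{Cap}. Then we obtain all the subcomplexes of \cite{CS} as level sets of an eigenvalue, which replaces the analysis of labeled Hasse diagrams.

The last section concerns ellipticity for quaternionic structures, where the first examples are due to Salamon \cite{Salamon} and Baston \cite{Baston}. In \cite{CS} this is proved by a double induction, for highest weights which are combinations of the first and last fundamental weights. We treat all highest weights by taking sections of an exact sequence of bundles on $\bC P^1$. This device is familiar from the Penrose transform \cite{BE}. Closely related algebraic complexes are studied by similar means in \cite{EFW}.

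\section{Background}\label{2}
This section collects the definitions and the standard facts that we use. A general reference is \cite{book}.

\subsection{Parabolic geometries}\label{2.1}
Let $\g=\g_-\oplus\g_0\oplus\p_+$ be a real semisimple Lie algebra with a $|\ell|$--grading, split into its negative, zero and positive parts. Let $G_0\subset P\subset G$ be corresponding groups, and let $\bV$ be a finite dimensional representation of $G$. As in \cite{CS}, the $G_0$--modules built from $\g$ and $\bV$ are completely reducible. If $\bV$ is complex, then modules and maps involving $\bV$ are understood to be complex. The eigenvalue of the grading element is called \emph{homogeneity}. The Killing form identifies $\p_+$ with $\g_-^*$, and we fix dual bases $\{X_a\}$ of $\g_-$ and $\{Z^a\}$ of $\p_+$.

A parabolic geometry is a principal $P$--bundle $\cG\to M$ with a Cartan connection $\omega\in\Omega^1(\cG,\g)$. Put $\tilde X=\omega^{-1}(X)$. The curvature is the function $\kappa:\cG\to\Lambda^2\p_+\otimes\g$ defined by
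\begin{equation}\label{curv}
\omega([\tilde X,\tilde Y])=[X,Y]-\kappa(X,Y),\qquad X,Y\in\g_-.
\end{equation}
The torsion $\tau$ is its component in $\Lambda^2\p_+\otimes\g_-$. The geometry is \emph{regular} if all components of $\kappa$ have positive homogeneity, and \emph{torsion free} if $\tau=0$. In the latter case they all have homogeneity at least two.

\subsection{Lie algebra homology}\label{2.2}
The spaces $C_k=\Lambda^k\p_+\otimes\bV$ carry the homology differential $\partial^*$ of $\p_+$ and the cohomology differential $\partial$ of $\g_-$. Both are $G_0$--equivariant. Put $\square=\partial\partial^*+\partial^*\partial$. Kostant's Hodge decomposition (\cite{Kostant}, \cite[3.3.1]{book}) states that
$$
C_k=\im\partial^*\oplus\ker\square\oplus\im\partial,
$$
where the first two summands add up to $\ker\partial^*$ and the last two to $\ker\partial$. We identify $H_k=H_k(\p_+,\bV)$ with $\ker\square$ and write $\pi$ for the projection onto it. Let $\square^{-1}$ be the inverse of $\square$ on the other two summands, extended by zero, and put $\eta=\square^{-1}\partial^*$. Then
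\begin{equation}\label{hodge}
\id=\pi+\partial\eta+\eta\partial .
\end{equation}
All these maps are $G_0$--homomorphisms, so they preserve homogeneity. A geometry is \emph{normal} if $\partial^*\kappa=0$, and then $\kappa_H=\pi\kappa$ is its \emph{harmonic curvature}.

\subsection{BGG sequences}\label{2.3}
A $k$--form with values in the tractor bundle $\cG\times_P\bV$ is a horizontal equivariant $\bV$--valued form $\varphi$ on $\cG$. Its covariant exterior derivative is $\dn\varphi=d\varphi+\omega\wedge\varphi$. Inserting the fields $\tilde Y$ for $Y\in\g_-$, we regard $\varphi$ as a function $\cG\to C_k$. By \eqref{curv} and horizontality, the usual formula for $d$ gives
\begin{align*}
(\dn\varphi)(Y_0,\dots,Y_k)={}&\sum_i(-1)^i(Y_i+\tilde Y_i)\cdot\varphi(\dots\hat\imath\dots)\\
&+\sum_{i<j}(-1)^{i+j}\varphi\big([Y_i,Y_j]-\tau(Y_i,Y_j),\dots\hat\imath\dots\hat\jmath\dots\big),
\end{align*}
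where $Y_i$ acts on $\bV$ and $\tilde Y_i$ differentiates. In other words,
\begin{equation}\label{d}
\dn=\partial+N+i_\tau,\qquad N\varphi=\sum_aZ^a\wedge(\tilde X_a\cdot\varphi),
\end{equation}
where $i_\tau\varphi$ is a $G_0$--equivariant bilinear expression in $\tau$ and $\varphi$. The operator $N$ is defined on all smooth functions $\cG\to C_k$, equivariant or not, and it raises homogeneity. We also need the Ricci and Bianchi identities
$$
\dn\dn\varphi=\kappa\wedge\varphi,\qquad \dn\kappa=0,
$$
where the wedge product includes the action of $\g$ on $\bV$.

Sections of the homology bundles are equivariant functions $\alpha:\cG\to H_k$. On a regular normal geometry, the \emph{splitting operator} of \cite{CSS,CD} assigns to $\alpha$ the unique $k$--form $L\alpha$ such that
\begin{equation}\label{L}
\partial^*L\alpha=0,\qquad \pi L\alpha=\alpha,\qquad \partial^*\dn L\alpha=0 .
\end{equation}
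The BGG operators are $D=\pi\dn L$. Nothing about $L$ will be used except these defining properties.

\section{Subcomplexes}\label{3}

\subsection{Compositions of BGG operators}\label{3.1}
Let $\bA$ and $\bW$ be $G_0$--modules. We say that a smooth function $\cG\to\bW$ \emph{has type $\bA$} if its values lie in the sum of the images of all $G_0$--homomorphisms
$$
\otimes^i\p_+\otimes\bA\to\bW,\qquad i\geq0.
$$
Three properties are immediate from this definition.
\begin{itemize}
\item[(a)] Composition with a $G_0$--homomorphism preserves type $\bA$.
\item[(b)] The operator $N$ preserves type $\bA$. Indeed, derivatives of a function with values in a linear subspace stay in that subspace, and wedging with $Z^a$ adds one factor $\p_+$.
\item[(c)] A $G_0$--equivariant bilinear map sends functions of types $\bA$ and $\bB$ to a function of type $\bA\otimes\bB$.
\end{itemize}
In particular, on a torsion free geometry $\dn=\partial+N$ preserves all types.

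\begin{lem*}
Let $\varphi$ be a tractor valued form on a torsion free geometry such that $\partial^*\varphi=0$. Then
\begin{equation}\label{series}
\varphi=\sum_{r\geq0}(-\eta N)^r(\pi\varphi+\eta\dn\varphi),
\end{equation}
and the sum is finite. If $\pi\varphi$ and $\partial^*\dn\varphi$ have type $\bA$, then so does $\varphi$.
\end{lem*}
\begin{proof}
Since $\eta\varphi=0$, formula \eqref{hodge} gives $\varphi=\pi\varphi+\eta(\dn-N)\varphi$. The operator $\eta N$ raises homogeneity, so it is nilpotent, and \eqref{series} follows. As $\eta\dn\varphi=\square^{-1}\partial^*\dn\varphi$, the last claim follows from (a) and (b).
\end{proof}

We can now prove \cite[Theorem 3.1]{CS}.

\begin{thm*}
Let $\bE_0\subset H_2(\p_+,\g)$ be a $G_0$--submodule, and let $\bF_1\subset H_k(\p_+,\bV)$ and $\bF_2\subset H_{k+2}(\p_+,\bV)$ be irreducible components. Assume that $\bigoplus_{i\geq0}(\otimes^i\p_+\otimes\bE_0\otimes\bF_1)$ has no $G_0$--submodule isomorphic to $\bF_2$.

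Consider a torsion free normal parabolic geometry for which $\kappa_H$ has values in $\bE_0$. Then for every section $\alpha$ with values in $\bF_1$, the $\bF_2$--component of $D(D\alpha)$ is zero.
\end{thm*}
\begin{proof}
By normality and the Bianchi identity, the lemma shows that $\kappa$ has type $\bE_0$. By \eqref{L}, it shows that $L\alpha$ has type $\bF_1$. So $\kappa\wedge L\alpha$ has type $\bE_0\otimes\bF_1$ by (c).

Put $\psi=\dn L\alpha-LD\alpha$. From \eqref{L} and the Ricci identity we get
$$
\partial^*\psi=0,\qquad\pi\psi=0,\qquad\partial^*\dn\psi=\partial^*(\kappa\wedge L\alpha).
$$
By the lemma once more, $\psi$ has type $\bE_0\otimes\bF_1$. Hence so does
$$
D(D\alpha)=\pi\dn LD\alpha=\pi(\kappa\wedge L\alpha-\dn\psi),
$$
and so does its $\bF_2$--component. By assumption and complete reducibility, every $G_0$--homomorphism $\otimes^i\p_+\otimes\bE_0\otimes\bF_1\to\bF_2$ is zero. Thus this component vanishes.
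\end{proof}

\subsection{Geometries with torsion}\label{3.2}
In this subsection and the next, we replace $\otimes^i\p_+$ by $\otimes^i(\p_+\oplus\bE_0)$ in the definition of types. Properties (a)--(c) remain true, and type $\bE_0\otimes\bA$ now implies type $\bA$.

\begin{prop*}
Consider a regular normal geometry for which $\kappa_H$ has values in $\bE_0$. If a section $\alpha$ has values in $\bF_1$, then $D\alpha$ has type $\bF_1$ and $D(D\alpha)$ has type $\bE_0\otimes\bF_1$.
\end{prop*}
\begin{proof}
Normality, the Bianchi identity, \eqref{hodge} and \eqref{d} give
\begin{equation}\label{kappa}
\kappa=\kappa_H-\eta N\kappa-\eta\, i_\tau\kappa .
\end{equation}
By regularity, the part of homogeneity $h$ of the last two terms involves only components of $\kappa$ of homogeneity less than $h$. By induction on $h$ and (a)--(c), $\kappa$ has type $\bE_0$, and hence so does $\tau$. Therefore $N+i_\tau$ preserves all types and raises homogeneity. These are the only properties of $N$ used in \ref{3.1}, so the proofs there apply with $N+i_\tau$ in place of $N$.
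\end{proof}

\subsection{An eigenvalue criterion}\label{3.3}
Choose a Cartan subalgebra of $\g^\bC$ inside $\g_0^\bC$, and an element $\zeta$ in it on which all roots are real. Let $\nu_-(\bW)$ and $\nu_+(\bW)$ be the smallest and the largest eigenvalue of $\zeta$ on a module $\bW$, or on its complexification if $\bW$ is real. Fix a decomposition of each $H_k$ into irreducible components. We say that a family of components \emph{forms a complex} if the parts of $D$ which map between them compose to zero.

\begin{kor*}
Suppose that $\nu_-(\p_+)\geq0$ and $\nu_-(\bE_0)>0$. Let $\nu$ be either $\nu_-$ or $\nu_+$, and let $c\in\mathbb R$. On every regular normal geometry for which $\kappa_H$ has values in $\bE_0$, the components $\bF$ with $\nu(\bF)=c$ form a complex.
\end{kor*}
\begin{proof}
Let $\bF$ and $\bF'$ be irreducible. A nonzero homomorphism $\bW\otimes\bF\to\bF'$ is surjective, and the associated map $\bF\to\bW^*\otimes\bF'$ is injective. The first fact for $\nu=\nu_-$ and the second for $\nu=\nu_+$ give
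$$
\nu(\bF')\geq\nu(\bF)+\nu_-(\bW).
$$
By Proposition \ref{3.2}, nonzero components of $D$ therefore never decrease $\nu$, and nonzero components of $D\circ D$ strictly increase it. So the part of $D\circ D$ from level $c$ to level $c$ is zero, and only intermediate components of level $c$ contribute to it.
\end{proof}

\subsection{The homology in the examples}\label{3.4}
From now on $G$ is connected, $\bV$ is irreducible, and $\g^\bC$ is $\mathfrak{sl}(m,\bC)$ with $m\geq4$ or $\mathfrak{sp}(2m,\bC)$ with $m\geq3$. We write weights as $x=(x_1,\dots,x_m)$ in the standard coordinates, with sum zero in the first case. Let $\delta$ be half the sum of the positive roots.

Suppose that $\bV$ is complex with lowest weight $-\lambda$, and write $\lambda+\delta=(a_1,\dots,a_m)$. By Kostant's theorem \cite{Kostant}, the homology has exactly one irreducible component for each $\g_0$--dominant element $x=w(\lambda+\delta)$ of the Weyl orbit. Its lowest weight is $\delta-x$, and its degree is the length of $w$. A real representation either has an invariant complex structure, and then we treat it as complex, or it has an irreducible complexification. In the second case, the real components of the homology correspond to the orbits of complex conjugation on the complex components.

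We let $\zeta$ be the element on which each weight evaluates to its first coordinate. It is nonnegative on all positive roots. Hence $\nu_-(\p_+)\geq0$, and the component labeled by $x$ has
$$
\nu_-=\delta_1-x_1 .
$$
In each example, exactly one component of $H_2(\p_+,\g^\bC)$ has $x_1=a_2$. Following \cite{CS} we call it, and its real form, $H_{1,1}(\p_+,\g)$. For the adjoint representation $a_2=\delta_2$, so this component has $\nu_-=\delta_1-\delta_2=1$. \emph{Thus Corollary \ref{3.3} applies to $\bE_0=H_{1,1}(\p_+,\g)$ in all cases.} It remains to read off the level sets.

\subsection{Grassmannian and quaternionic structures}\label{3.5}
Let $\g$ be $\mathfrak{sl}(n+2,\mathbb R)$ or $\mathfrak{sl}(\frac n2+1,\mathbb H)$ with $n\geq2$, graded by the second simple root. The components $H_{i,j}$ of the homology are given by $(x_1,x_2)=(a_{i+1},a_{j+2})$ for $0\leq i\leq j\leq n$, and $H_{i,j}$ has degree $i+j$.

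Up to a central element of $\g_0^\bC$, $\zeta$ lies in the factor $\mathfrak{sl}(2,\bC)$ whose Weyl group exchanges the first two coordinates. Therefore
\begin{equation}\label{nu}
\nu_-=\delta_1-x_1,\qquad\nu_+=\delta_2-x_2 .
\end{equation}
The homogeneity of a component is $\nu_++\nu_-$, and its highest weight for $\mathfrak{sl}(2,\bC)$ is $\nu_+-\nu_-$. These two numbers determine the component and are unchanged by conjugation, so the same list of components applies for real $\bV$.

The structure is \emph{Grassmannian}, respectively \emph{quaternionic}, if $\kappa_H$ has values in $H_{1,1}(\p_+,\g)$. This means torsion freeness for $n\geq3$ and half conformal flatness for $n=2$. By \eqref{nu}, fixing $\nu_-$ fixes $i$ and fixing $\nu_+$ fixes $j$. So we obtain \cite[Theorem 3.5]{CS}.

\begin{thm*}
On a Grassmannian or quaternionic manifold of dimension $2n$, each of the sequences
$$
H_{i,i}\to H_{i,i+1}\to\dots\to H_{i,n},\qquad H_{0,j}\to H_{1,j}\to\dots\to H_{j,j}
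$$
forms a complex.
\end{thm*}

\subsection{Lagrangean contact and CR structures}\label{3.6}
Let $\g$ be $\mathfrak{sl}(n+2,\mathbb R)$ or a real form $\mathfrak{su}(p+1,q+1)$ with $p+q=n\geq2$, graded by the first and the last simple root. Put $m=n+2$. A complex component is determined by $(x_1,x_m)$, which is any pair of distinct entries of $\lambda+\delta$. Let $\zeta'$ be the element on which a weight evaluates to minus its last coordinate. Both $\zeta$ and $\zeta'$ are central in $\g_0^\bC$ and nonnegative on $\p_+$. They act on a component by the scalars
$$
s=\delta_1-x_1,\qquad t=x_m-\delta_m .
$$
For fixed $s$ or fixed $t$ there is at most one component in each degree. These families are the downgoing and the upgoing sequences of \cite[3.6]{CS}.

The three components of $H_2(\p_+,\g^\bC)$ have $(s,t)=(2,-1)$, $(1,1)$ and $(-1,2)$. Homogeneity is $s+t$, so only $H_{1,1}(\p_+,\g)$ occurs on a torsion free geometry. For almost CR structures, torsion freeness means integrability. The following is \cite[Theorems 3.7 and 3.8]{CS}.

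\begin{thm*}
(1) Consider a torsion free Lagrangean contact structure and any irreducible $\bV$, or a nondegenerate CR structure of hypersurface type and a complex irreducible $\bV$. Then the components with fixed $s$ form a complex, and so do those with fixed $t$.

(2) For such a CR structure and a real $\bV$ with irreducible complexification, the real components correspond to the unordered pairs $\{s,t\}$. Those with fixed $\min(s,t)$ form a complex, and so do those with fixed $\max(s,t)$.
\end{thm*}
\begin{proof}
For (1), apply Corollary \ref{3.3} to $\zeta$ and to $\zeta'$. In the CR case, conjugation exchanges $\zeta$ and $\zeta'$, and hence the components $(s,t)$ and $(t,s)$. A real component therefore has $\nu_-=\min(s,t)$ and $\nu_+=\max(s,t)$ with respect to $\zeta$, which gives (2).
\end{proof}

The diagram in \cite[3.8]{CS} is the half $s\geq t$ of the complex diagram, so (2) describes exactly its upgoing and downgoing sequences. For Lagrangean contact structures, Corollary \ref{3.3} gives the complexes with fixed $s$ as soon as the single torsion component $(-1,2)$ vanishes. Complexes for structures with one integrable distribution also arise from relative BGG sequences, see \cite{Rel,CGW}.

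\subsection{Quaternionic and split quaternionic contact structures}\label{3.7}
Here $\g^\bC=\mathfrak{sp}(2m,\bC)$ is graded by the second simple root, and $\dim M=4m-5$. A component is determined by two numbers $x_1>x_2$ among the $\pm a_i$ with $|x_1|\neq|x_2|$. Formula \eqref{nu} and the remarks following it hold for the same reasons as in \ref{3.5}. For fixed $x_1$ or fixed $x_2$ there is at most one component in each degree, and these families are the upgoing and the downgoing sequences of \cite[3.9]{CS}.

Besides $H_{1,1}(\p_+,\g)$, the second homology of $\g$ has one component. Its label $(x_1,x_2)$ is $(a_1,a_4)$ for $m\geq4$ and $(a_1,-a_3)$ for $m=3$. By \eqref{nu}, its homogeneity is $0$ and $1$, respectively. The corresponding part of $\kappa_H$ is thus excluded by regularity in the first case and by torsion freeness in the second. Corollary \ref{3.3} now gives \cite[Theorem 3.10]{CS}.

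\begin{thm*}
Consider a quaternionic or split quaternionic contact structure, assumed to be torsion free if $\dim M=7$. Then the components with fixed $x_1$ form a complex, and so do those with fixed $x_2$.
\end{thm*}

\section{Ellipticity}\label{4}
We return to the setting of Theorem \ref{3.5}. After complexifying, we may assume that $\bV$ is complex.

\subsection{Symbol sequences}\label{4.1}
The grading has length one, so $\tau$ is the part of $\kappa$ of homogeneity one. Since $H_{1,1}(\p_+,\g)$ has homogeneity two, \eqref{kappa} shows that $\tau=0$. From \eqref{series} and $\pi\partial=0$ we get
$$
D=\sum_{r\geq0}\pi N(-\eta N)^r .
$$
The $r$th term raises homogeneity by exactly $r+1$, so only one term contributes between two given components. As usual, we take its symbol in order $r+1$. At a covector $\xi$, this is obtained by replacing $N$ by $\varepsilon_\xi=\xi\wedge{}$. The symbols are thus the components of the map
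$$
\sigma_\xi=\sum_{r\geq0}\pi\varepsilon_\xi(-\eta\varepsilon_\xi)^r
$$
on $H=\bigoplus_kH_k$, which makes sense for all $\xi\in\p_+^\bC$. The next lemma is well known; see \cite{DH} for a version for all parabolic geometries.

\begin{lem*}
For $\xi\neq0$, the sequence $(H,\sigma_\xi)$ is an exact complex.
\end{lem*}
\begin{proof}
As $\g_-$ is abelian, $b=\partial+\varepsilon_\xi$ is the cohomology differential for the action $X\mapsto X+\xi(X)$ of $\g_-$ on $\bV$. The map $b\,i_X+i_X b$ is the action of $X+\xi(X)$ on the factor $\bV$. Since $X$ acts nilpotently, this is invertible if $\xi(X)\neq0$. Hence $b$ is exact.

Now use the homological perturbation lemma (\cite{Gug}, \cite[2.4]{Crainic}) in the following form. Let $(C,\partial)$ be a complex and $\pi$ a projection onto a graded subspace $H$ with $\partial\pi=\pi\partial=0$. Let $\eta$ satisfy \eqref{hodge} and $\eta^2=\eta\pi=\pi\eta=0$. If $\varepsilon$ has degree one, $(\partial+\varepsilon)^2=0$, and $\eta\varepsilon$ is nilpotent, then $\sum_r\pi\varepsilon(-\eta\varepsilon)^r$ is a differential on $H$ with the same cohomology as $\partial+\varepsilon$. All these assumptions hold for $\varepsilon=\varepsilon_\xi$.
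\end{proof}

\subsection{Elliptic complexes for quaternionic structures}\label{4.2}
Identify $\p_+^\bC$ with the space of complex $2\times n$ matrices, on which $SL(2,\bC)$ acts by left multiplication. The following contains Theorems 4.1--4.3 of \cite{CS}.

\begin{thm*}
For every irreducible $\bV$ and every $\xi$ of rank two, the symbol sequences of
$$
0\to H_{0,0}\to\dots\to H_{0,n}\to0\quad\text{and}\quad 0\to H_{0,n}\to\dots\to H_{n,n}\to0
$$
are exact at $\xi$. On a quaternionic manifold, both complexes are elliptic.
\end{thm*}
\begin{proof}
The element $\zeta$ has eigenvalue $1$ on the first row of a matrix and $0$ on the second. Let $\xi_0\neq0$ be obtained from $\xi$ by replacing the first row by zero. Then $\sigma_{\xi_0}$ commutes with $\zeta$, while $\sigma_\xi-\sigma_{\xi_0}$ raises eigenvalues. Let $q:H\to H'$ be the projection onto the eigenspace of the smallest eigenvalue. It follows that $q\sigma_\xi=\sigma_{\xi_0}q$. Moreover, $(H',\sigma_{\xi_0})$ is exact, being a direct summand of the complex in Lemma \ref{4.1}.

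By \eqref{nu}, the smallest eigenvalue occurs precisely in the components $\bW_j=H_{0,j}$. So the symbol maps $\rho_\xi:\bW_j\to\bW_{j+1}$ of the first sequence satisfy $q\rho_\xi=\sigma_{\xi_0}q$ as well. As an $SL(2,\bC)$--module, $\bW_j$ is $S^{d_j}\bC^2\otimes B_j$ for some $d_j\geq0$ and a trivial module $B_j$. This is the space of holomorphic sections of $\mathcal W_j=\mathcal O(d_j)\otimes B_j$ over $\bC P^1$. The kernel of $q$ on $\bW_j$ is the sum of all $\zeta$--eigenspaces but the lowest. It consists of the sections which vanish at the point $z_0$ fixed by the upper triangular matrices.

Thus $\rho_\xi$ descends to the fibers over $z_0$, and the sequence of these fibers is exact. For $g\in SL(2,\bC)$, the matrix $g\xi$ again has rank two and $\rho_{g\xi}=g\rho_\xi g^{-1}$. So the same holds over every point of $\bC P^1$. Hence the symbol sequence is the sequence of global sections of an exact sequence of holomorphic vector bundles
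$$
0\to\mathcal W_0\to\dots\to\mathcal W_n\to0 .
$$
Since $d_j\geq0$, we have $H^1(\bC P^1,\mathcal W_j)=0$. The kernel $\mathcal K_j\subset\mathcal W_j$ is zero or a quotient of $\mathcal W_{j-1}$, and $H^2$ vanishes on a curve, so $H^1(\bC P^1,\mathcal K_j)=0$. Therefore each sequence $0\to\mathcal K_j\to\mathcal W_j\to\mathcal K_{j+1}\to0$ remains exact on global sections. This proves the claim for the first sequence.

For the second sequence, apply the same argument to the transposed maps on $H^*$. Again the transpose of $\sigma_{\xi_0}$ is exact and commutes with $\zeta$, and that of $\sigma_\xi-\sigma_{\xi_0}$ raises eigenvalues. By \eqref{nu}, the smallest eigenvalue on $H^*$ occurs precisely in the duals of the $H_{i,n}$. So the transposed symbol sequence is exact, and hence so is the symbol sequence.

Finally, a nonzero real covector on a quaternionic manifold is represented by a nonzero quaternionic linear map $\mathbb H^{n/2}\to\mathbb H$. Such a map is surjective, so its complex rank is two.
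\end{proof}

\end{document}
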